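\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\p{\partial}
\newcommand\eps{\varepsilon}
\newcommand\Ac{\mathscr{A}}
\newcommand\Lc{\mathscr{L}}
\newcommand\Kc{\mathscr{K}}
\newcommand\Pc{\mathscr{P}}
\newcommand\Tc{\mathcal{T}}
\newcommand\F{\mathcal{F}}
\newcommand\TT{\mathbf{T}}
\newcommand\Cv{\mathbf{C}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the local density theorem\\ for degenerate diffusions of Kolmogorov type}
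\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lanconelli, Pagliarani and Pascucci considered a continuous Markov process whose generator is known only on a domain, where it is a degenerate Kolmogorov operator with intrinsically H\"older coefficients. They proved an intrinsic It\^o formula and the existence and regularity of a local transition density. We give short proofs of both results. The It\^o formula follows by mollification. One application of it gives a short-time estimate, from which the density and both Kolmogorov equations follow. No stopping times or boundary value problems are used, and the strong Markov and Feller assumptions are removed. We also show that the original regularity statement needs a correction when the H\"older exponent equals one.
\end{abstract}

\section{Introduction}

Let $X$ be a continuous Markov process in $\R^d$. Suppose that on a domain $D\subseteq\R^d$ its generator is
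\[
 \Ac_t=\frac12\sum_{i,j=1}^{p_0}a_{ij}(t,x)\p_{ij}+\sum_{i=1}^{p_0}a_i(t,x)\p_i+\langle Bx,\nabla_x\rangle,\qquad t\in\,]0,T_0[,\ x\in D,
\]
where $p_0\le d$, $\p_i=\p_{x_i}$ and $B$ is a constant matrix. The process may leave $D$ and return, and its dynamics outside $D$ are unknown. We write
\[
 Y=\p_t+\langle Bx,\nabla_x\rangle,\qquad \Lc=\frac12\sum_{i,j=1}^{p_0}a_{ij}\p_{ij}+\sum_{i=1}^{p_0}a_i\p_i+Y,
\]
and always understand $Y$ as a derivative along its integral curves.

\begin{assumption}\label{ass:B}
With respect to a splitting $\R^d=\R^{p_0}\times\dots\times\R^{p_r}$, the blocks of $B$ satisfy $B_{jk}=0$ for $j>k+1$, and $B_{j,j-1}$ has rank $p_j$ for $j=1,\dots,r$.
\end{assumption}

Up to the choice of a basis, this is H\"ormander's condition for $\p_1,\dots,\p_{p_0},Y$; see \cite{LP}.

\begin{assumption}\label{ass:a}
For some $N\in\N_0$ and $\alpha\in\,]0,1]$, the coefficients $a_{ij},a_i$ belong to $C^{N,\alpha}_B(]0,T_0[\times D)$. The matrix $(a_{ij})_{i,j\le p_0}$ is positive definite at every point of $]0,T_0[\times D$.
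\end{assumption}

The intrinsic spaces $C_B^{N,\alpha}$ and $C_B^2$ are defined in Section \ref{sec:prelim}. The standard example is a geometric Brownian motion paired with its time integral, for which $\Ac_t=\frac12x_1^2\p_{11}+x_1\p_2$ and $D=\{x_1>0\}$.

\subsection{Main results and comparison with the literature}

We prove the two main results of Lanconelli, Pagliarani and Pascucci \cite[Theorems 1.3 and 1.5]{LPP}. All references to that paper are to its arXiv version of March 2018.

\begin{theorem}[Intrinsic It\^o formula]\label{th:ito}
Let $X$ be a local diffusion generated by $\Ac_t$ on $D$ (Definition \ref{def:diff}), and let $f\in C_B^2$ have compact support in $]0,T_0[\times D$. For every $(t,x)\in\,]0,T_0[\times\R^d$,
\[
 M^t_T:=f(T,X_T)-f(t,X_t)-\int_t^T\Lc f(s,X_s)\,ds,\qquad t\le T<T_0,
\]
is a zero-mean $\F^t$-martingale under $P_{t,x}$, and
\begin{equation}\label{eq:qv}
 E_{t,x}\big[|M_T^t|^2\big]=E_{t,x}\bigg[\int_t^T\sum_{i,j=1}^{p_0}(a_{ij}\,\p_if\,\p_jf)(s,X_s)\,ds\bigg].
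\end{equation}
\end{theorem}

In \cite{LPP} this is proved under Assumption \ref{ass:B}, for the smaller class $C_B^{2,\alpha}$.

\begin{theorem}\label{th:main}
Let $X$ be a local diffusion generated by $\Ac_t$ on $D$, and let Assumptions \ref{ass:B} and \ref{ass:a} hold. Put $\beta=\alpha$ if $\alpha<1$, and let $\beta\in\,]0,1[$ be arbitrary if $\alpha=1$.
\begin{enumerate}
\item[a)] There is a function $\Gamma(t,x;T,y)\ge0$, defined for $0<t<T<T_0$, $x\in\R^d$, $y\in D$, such that
\[
 P_{t,x}(X_T\in A)=\int_A\Gamma(t,x;T,y)\,dy,\qquad A\in\mathcal B(D).
\]
It is continuous in $(T,y)$, and locally bounded in $y$ uniformly in $x\in\R^d$. It is Borel in $x$, and in $(t,x)$ if the transition function of $X$ is.
\item[b)] If $N\ge2$, then $\Gamma(t,x;\cdot,\cdot)$ belongs to $C_B^{N,\beta}(]t,T_0[\times D)$ and solves $\Lc^*u=0$ there, for every $(t,x)$. Here $\Lc^*$ is the formal adjoint of $\Lc$.
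\item[c)] $\Gamma(\cdot,\cdot;T,y)$ belongs to $C_B^{N+2,\beta}(]0,T[\times D)$ and solves $\Lc u=0$ there, for every $(T,y)$. The same holds for $(t,x)\mapsto E_{t,x}[\varphi(X_T)]$, for every bounded Borel $\varphi$.
\end{enumerate}
\end{theorem}

In \cite{LPP} it is also assumed that $X$ is strong Markov, that the bounds on the coefficients are uniform on $D$ and, in Part c), that $X$ is Feller on $D$. None of this is needed, and the strong Feller property on $D$ is a conclusion. In one respect our statement is weaker: for $\alpha=1$, Parts b) and c) are asserted in \cite{LPP} with $\beta=1$. Both assertions are false, for every $N$ concerned, as we show in Appendix \ref{app:end}.

The proof in \cite{LPP}, the only one we know at this level of generality, runs as follows. The It\^o formula is derived from the intrinsic Taylor formula \cite{PPP,PPi} and from anisotropic moment estimates, proved by induction over the blocks of $B$. (The later version in \cite[Lemma 2.3]{LuPP2} also rests on Taylor's formula.) Following Kusuoka and Stroock \cite{KS}, the density is written as a series over the successive visits of $X$ to a lens-shaped set. This requires the Dirichlet problem and the Green function of that set \cite{Ma,DFPo}, exit time estimates, and a bound on the expected number of visits. Part b) is obtained by differentiating the series with the help of Schauder estimates. Part c) uses a further Dirichlet problem and a passage from the Feller to the strong Feller property. For smooth coefficients one can use Malliavin calculus or H\"ormander's theorem instead; see \cite{KS} and, recently, \cite{KV}.

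Our proof has three steps.
\begin{enumerate}
\item Convolution on the group associated with $B$ commutes with $\p_i$ and $Y$. This reduces Theorem \ref{th:ito} to smooth $f$.
\item Let $G$ be the fundamental solution of an extension of $\Lc$ to the whole space, and let $\chi$ be a cutoff equal to one near $y$. One application of the It\^o formula gives the density, together with the estimate
\[
 \Gamma(t,x;T,y)=E_{t,x}\big[\chi(X_s)G(s,X_s;T,y)\big]+O\big((T-s)^2\big).
\]
\item A bounded function which $G$ reproduces over a time step $h$, up to an error $o(h)$, is a classical solution (Lemma \ref{lem:weyl}). By the estimate above, this applies to $\Gamma$ in both the forward and the backward variables.
\end{enumerate}

The one substantial result we quote is the existence of $G$ with its standard properties (Theorem \ref{th:G}). It concerns globally defined operators and is a starting point of \cite{LPP} as well. Sections \ref{sec:ito} and \ref{sec:dens} replace all the proofs in \cite{LPP}. Appendix \ref{app:pde} proves two further analytic facts which \cite{LPP} quotes: the Taylor formula and the higher regularity of classical solutions. We include them because \cite{PPi} gives details only for $r=1$, and the references we know for the second fact treat $N=0$.

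Several of the devices used are classical. Group mollifiers are as in \cite{FS}. Local diffusions, the computation of their generator on smooth functions, and the short-time comparison with an extended operator appear, in the elliptic case, in Pagliarani and Pascucci \cite{PP}. Testing against a truncated fundamental solution is the usual proof of Weyl's lemma; see Sj\"ogren \cite{Sj} for adjoint elliptic equations with H\"older coefficients. Lemma \ref{lem:weyl} combines the idea of Kato's inequality \cite{Ka} with the proof of the Riesz representation through Hunt's approximating potentials \cite{BG}. Appendix \ref{app:pde} follows the pointwise method of Calder\'on and Zygmund \cite{CZ}.

Section \ref{sec:prelim} collects the analytic preliminaries. Theorem \ref{th:ito} is proved in Section \ref{sec:ito} and Theorem \ref{th:main} in Section \ref{sec:dens}.

\section{Preliminaries: H\"older spaces and fundamental solution}\label{sec:prelim}

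Points of $\R^{1+d}$ are denoted by $z$ or $\zeta$, and $Q$ is an open subset of $\R^{1+d}$. The constant $C$ may change from line to line. Unless stated otherwise, $i$ and $j$ range over $1,\dots,p_0$. A \emph{field} $Z$ is either some $\p_i$, with weight $|Z|=1$, or $Y$, with weight $|Z|=2$. The flows of the fields are
\[
 e^{\delta\p_i}(t,x)=(t,x+\delta e_i),\qquad e^{\delta Y}(t,x)=(t+\delta,e^{\delta B}x).
\]

\begin{definition}\label{def:spaces}
For $0<\nu\le|Z|$, we write $f\in C_Z^\nu(Q)$ if $|f(e^{\delta Z}z)-f(z)|\le C|\delta|^{\nu/|Z|}$ for small $\delta$, locally uniformly in $z\in Q$. As in \cite{PPP,LPP}, for $\alpha\in\,]0,1]$:
\begin{itemize}
\item[i)] $f\in C_B^{0,\alpha}$ if $f\in C_Z^\alpha$ for every field $Z$;
\item[ii)] $f\in C_B^{1,\alpha}$ if $f\in C_Y^{1+\alpha}$ and all $\p_if\in C_B^{0,\alpha}$;
\item[iii)] for $n\ge2$, $f\in C_B^{n,\alpha}$ if $Zf\in C_B^{n-|Z|,\alpha}$ for every field $Z$.
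\end{itemize}
Finally, $f\in C_B^2$ if $f$, $\p_if$, $\p_{ij}f$ and $Yf$ exist and are continuous.
\end{definition}

The space $C_B^2$ is closed under products, and
\begin{equation}\label{eq:prod}
 \Lc(fg)=f\Lc g+g\Lc f+\sum a_{ij}\,\p_if\,\p_jg.
\end{equation}

The left translations of the group law $(s,\xi)\circ(t,x)=(s+t,e^{tB}\xi+x)$ of \cite{LP} commute with all the flows above. For continuous $f$ and a standard mollifier $\rho_\eps$ on $\R^{1+d}$, set
\[
 f_\eps(t,x):=\int f\big(\zeta\circ(t,x)\big)\rho_\eps(\zeta)\,d\zeta=e^{-t\operatorname{tr}B}\int f(s,y)\,\rho_\eps\big(s-t,e^{-tB}(y-x)\big)\,ds\,dy.
\]
The second expression shows that $f_\eps$ is smooth. The first shows that
\begin{equation}\label{eq:moll}
 f_\eps\to f\ \text{ locally uniformly},\qquad Z(f_\eps)=(Zf)_\eps\ \text{ whenever $Zf$ is continuous}.
\end{equation}

In the rest of this section Assumption \ref{ass:B} holds. For a positive definite $p_0\times p_0$ matrix $A$, let $G_A(t,x;T,\cdot)$ be the normal density with mean $e^{(T-t)B}x$ and covariance $\Cv(T-t)$, where
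\[
 \Cv(\tau)=\int_0^\tau e^{\sigma B}\begin{pmatrix}A&0\\0&0\end{pmatrix}e^{\sigma B^\top}d\sigma.
\]
For bounded $\tau$, scaling gives the well-known bounds (see the beginning of Appendix \ref{app:pde})
\begin{equation}\label{eq:cov}
 C^{-1}\tau^{2r+1}I_d\le\Cv(\tau)\le C\tau I_d.
\end{equation}
We call an operator
\[
 \Pc=\frac12\sum b_{ij}\p_{ij}+\sum b_i\p_i+c+Y
\]
\emph{admissible} if its coefficients belong to $C_B^{0,\alpha}(\R^{1+d})$ and are constant outside a compact set, and $(b_{ij})$ is everywhere symmetric and positive definite.

\begin{theorem}[Fundamental solution]\label{th:G}
An admissible operator $\Pc$ has a fundamental solution $G(t,x;T,y)$. It is continuous off the diagonal, positive for $t<T$, zero for $t\ge T$, and has the following properties.
\begin{itemize}
\item[i)] $G(\cdot\,;\zeta)$ is a $C_B^2$ solution of $\Pc u=0$ on $\R^{1+d}\setminus\{\zeta\}$. For continuous, compactly supported $\varphi$, the function $v(t,x)=\int G(t,x;T,y)\varphi(y)\,dy$ is a $C_B^2$ solution for $t<T$, and extends continuously to $t=T$ with value $\varphi$.
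\item[ii)] There is a matrix $A$ such that, for bounded $T-t>0$,
\[
 G+(T-t)^{1/2}|\p_{x_i}G|+(T-t)|\p_{x_ix_j}G|\le C\,G_A.
\]
\item[iii)] The operators $S_hu(t,x):=\int G(t,x;t+h,y)\,u(t+h,y)\,dy$ satisfy $S_sS_h=S_{s+h}$. If $\psi$ is smooth and constant outside a compact set, then $S_h\psi=\psi+\int_0^hS_s\Pc\psi\,ds$.
\item[iv)] Let the coefficients belong to $C_B^{2,\alpha}$. After the substitution $t\mapsto-t$, the adjoint $\Pc^*$ is admissible for the matrix $-B$, and its fundamental solution $\check G$ is given by $\check G(-T,y;-t,x)=G(t,x;T,y)$.
\end{itemize}
\end{theorem}

This is the parametrix construction of Di Francesco and Pascucci \cite[Theorems 1.4 and 1.5]{DFPa}. Their form of the H\"older hypothesis is supplied by Lemma \ref{lem:taylor} with $n=0$. Joint continuity is part of the construction, since Levi's series has continuous terms and converges locally uniformly. Item iii) consists of the reproduction property and the formula for the unique bounded solution of the Cauchy problem. Positivity follows from the Gaussian lower bound; see \cite{DFPo} and \cite[Theorem 1.8]{LuPP1}.

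Let $H\subset\R^d$ be compact and $\delta>0$. If $|x-y|\ge\delta$ and one of $x,y$ lies in $H$, then $|y-e^{\tau B}x|\ge\delta/2$ for small $\tau$. Hence ii) and \eqref{eq:cov} give, for bounded $T-t>0$,
\begin{equation}\label{eq:off}
\begin{aligned}
 G+|\p_{x_i}G|+|\p_{x_ix_j}G|&\le C(T-t)^2&&\text{if $|x-y|\ge\delta$ and $x$ or $y$ is in $H$},\\
 \int_{|y-x|\ge\delta}G\,dy&\le C(T-t)^2&&\text{if $x\in H$}.
\end{aligned}
\end{equation}

The following facts do not involve $X$. They are proved in Appendix \ref{app:pde}.

\begin{proposition}\label{prop:reg}
i) The spaces $C_B^{n,\alpha}(Q)$ are algebras of continuous functions. They contain $C^\infty(Q)$ and decrease as $n+\alpha$ increases.

ii) Let $\Pc$ be admissible, with coefficients in $C_B^{n,\alpha}$ and $\alpha<1$. If $u\in C_B^2(Q)$ and $\Pc u=0$, then $u\in C_B^{n+2,\alpha}(Q)$.
\end{proposition}

\section{Local diffusions and intrinsic It\^o formula}\label{sec:ito}

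Let $X$ be a Markov process in the sense of \cite{Fr}, with continuous paths, filtrations $\F^t=(\F^t_T)_{T\ge t}$, laws $P_{t,x}$ and transition function $p(t,x;T,d\xi)$. We write $\TT_{t,T}\varphi(x)=E_{t,x}[\varphi(X_T)]$. The coefficients of $\Ac_t$ are locally bounded Borel functions, and we set $a_i=0$ and $a_{ij}=0$ when an index exceeds $p_0$.

\begin{definition}\label{def:diff}
$X$ is a \emph{local diffusion generated by $\Ac_t$ on $D$} if the following holds as $h\to0^+$, for all $t\in\,]0,T_0[$, $\delta>0$ and compact $H\subset D$. With $p_h=p(t,x;t+h,\cdot)$, we have
\begin{equation}\label{eq:lim1}
 p_h\big(H\cap\{|\xi-x|>\delta\}\big)=o(h)
\end{equation}
uniformly in $x\in\R^d$, and, for $1\le i,j\le d$,
\begin{equation}\label{eq:lim2}
\begin{gathered}
 p_h\big(|\xi-x|>\delta\big)=o(h),\qquad \int_{|\xi-x|<\delta}(\xi-x)_i\,p_h(d\xi)=h\big(a_i(t,x)+(Bx)_i\big)+o(h),\\
 \int_{|\xi-x|<\delta}(\xi-x)_i(\xi-x)_j\,p_h(d\xi)=h\,a_{ij}(t,x)+o(h)
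\end{gathered}
\end{equation}
uniformly in $x\in H$.
\end{definition}

The definition in \cite{LPP} also requires the same limits for $p(t-h,x;t,\cdot)$, which we do not use.

\begin{proof}[Proof of Theorem \ref{th:ito}]
\emph{Step 1: smooth $f$.} We claim that, for each $T\in\,]0,T_0[$,
\begin{equation}\label{eq:gen}
 \TT_{T,T+h}f(T+h,\cdot)(x)-f(T,x)=h\,\Lc f(T,x)+o(h)\qquad\text{uniformly in }x\in\R^d.
\end{equation}
Let $H\subset D$ be a compact neighborhood of the spatial projection of $\supp f$. For $x\notin H$, the claim follows from \eqref{eq:lim1}. For $x\in H$, use the Euclidean expansion
\[
 f(T+h,\xi)-f(T,x)=h\p_tf+\langle\nabla f,\xi-x\rangle+\tfrac12\langle\nabla^2f\,(\xi-x),\xi-x\rangle+O\big(h^2+h|\xi-x|+|\xi-x|^3\big)
\]
on $|\xi-x|<\delta$, with the derivatives taken at $(T,x)$. By \eqref{eq:lim2}, the error in \eqref{eq:gen} is at most $C\delta h+o(h)$, with $C$ independent of $\delta$. This proves the claim.

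Let $s\ge t$ and $\Lambda\in\F_s^t$. The function $T\mapsto E_{t,x}[\one_\Lambda f(T,X_T)]$ is continuous on $[s,T_0[$. By the Markov property and \eqref{eq:gen}, it has the bounded right derivative $E_{t,x}[\one_\Lambda\Lc f(T,X_T)]$ at every point. It is therefore Lipschitz, and its increments are the integrals of this derivative. This is the martingale property of $M^t$.

\emph{Step 2: $f\in C_B^2$.} For small $\eps$, the functions $f_\eps$ are supported in a fixed compact subset of $]0,T_0[\times D$. By \eqref{eq:moll}, $f_\eps\to f$ and $\Lc f_\eps\to\Lc f$ uniformly. So $M^t$ is a uniform limit of martingales.

\emph{Step 3: the second moment.} Put $F_s=f(s,X_s)$ and $J_s=\int_t^s\Lc f(\sigma,X_\sigma)\,d\sigma$, and write $E=E_{t,x}$. Since $F-J$ is a bounded martingale, $E[(F_T-J_T)J_T]=E\int_t^T(F-J)\,dJ$. Also $J_T^2=2\int_t^TJ\,dJ$. Hence
\[
 E|M_T^t|^2=E(F_T-J_T)^2-f(t,x)^2=EF_T^2-f(t,x)^2-2E\int_t^TF\,dJ.
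\]
By Step 2 applied to $f^2$, this equals $E\int_t^T\big(\Lc(f^2)-2f\Lc f\big)(s,X_s)\,ds$. Now \eqref{eq:prod} gives \eqref{eq:qv}.
\end{proof}

\section{Local densities}\label{sec:dens}

Let Assumptions \ref{ass:B} and \ref{ass:a} hold. By Proposition \ref{prop:reg}-i) we may assume $\alpha=\beta<1$.

\begin{notation}
Fix an interval $I=[t_1,t_2]\subset\,]0,T_0[$ and an open set $U\Subset D$, and put $Q=\,]t_1,t_2[\times U$. Choose cutoffs with values in $[0,1]$: first $\chi\in C_0^\infty(D)$, equal to $1$ near $\overline U$, and then $\eta\in C_0^\infty(]0,T_0[\times D)$, equal to $1$ near $I\times\supp\chi$. The operator
\[
 \Pc=\eta\Lc+(1-\eta)\Big(\frac12\sum\p_{ii}+Y\Big)
\]
is admissible, has coefficients in $C_B^{N,\alpha}$, and equals $\Lc$ on $I\times\supp\chi$. Let $G$ be its fundamental solution.
\end{notation}

\subsection{Proof of Theorem \ref{th:main}, Part a)}

\begin{lemma}\label{lem:comp}
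There is $C$ such that, for all $s<T$ in $I$, $x\in\R^d$ and continuous $\varphi$ with compact support in $U$,
\[
 \Big|\TT_{s,T}\varphi(x)-\chi(x)\int G(s,x;T,y)\varphi(y)\,dy\Big|\le C(T-s)^2\|\varphi\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $v=\int G(\cdot\,;T,y)\varphi(y)\,dy$. Since $\Pc v=0$, on $[s,T[\times D$ we have
\[
 \Lc(\chi v)=v\Lc\chi+\sum a_{ij}\,\p_i\chi\,\p_jv.
\]
The right-hand side vanishes unless the space variable lies in $\supp\nabla\chi$, which is at positive distance from $U$. So $|\Lc(\chi v)|\le C(T-s)^2\|\varphi\|_{L^1}$ by \eqref{eq:off}. For $s<T'<T$, apply Theorem \ref{th:ito} to $\chi v$ multiplied by a time cutoff in $C_0^\infty(]0,T[)$ equal to $1$ near $[s,T']$. This gives
\[
 \big|E_{s,x}[(\chi v)(T',X_{T'})]-(\chi v)(s,x)\big|\le C(T-s)^2\|\varphi\|_{L^1}.
\]
As $T'\uparrow T$, the expectation tends to $\TT_{s,T}\varphi(x)$ by bounded convergence.
\end{proof}

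\begin{proof}[Proof of Theorem \ref{th:main} a)]
For $s<T$ in $I$, $0<t\le s$, $x\in\R^d$ and $y\in U$, set
\[
 \Gamma_s(t,x;T,y):=E_{t,x}\big[\chi(X_s)G(s,X_s;T,y)\big].
\]
This function is non-negative, continuous in $(T,y)$, and bounded in $(x,y)$ for fixed $s$ and $T$. Since $\TT_{t,T}=\TT_{t,s}\TT_{s,T}$, Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:weak}
 \Big|\TT_{t,T}\varphi(x)-\int\Gamma_s(t,x;T,y)\varphi(y)\,dy\Big|\le C(T-s)^2\|\varphi\|_{L^1}.
\end{equation}
As $\varphi$ is arbitrary, $|\Gamma_s-\Gamma_{s'}|\le C(T-s)^2+C(T-s')^2$. So $\Gamma_s$ converges as $s\uparrow T$, and its limit $\Gamma$ satisfies
\begin{equation}\label{eq:key}
 \big|\Gamma(t,x;T,y)-\Gamma_s(t,x;T,y)\big|\le C(T-s)^2,\qquad x\in\R^d,\ y\in U.
\end{equation}
By \eqref{eq:weak}, $\Gamma$ is a density of $p(t,x;T,\cdot)$ on $U$. It inherits from $\Gamma_s$ the boundedness in $(x,y)$ and the stated measurability. Given $T_*\in\,]t_1,t_2[$ with $T_*>t$, take $s=T_*-h$ in \eqref{eq:key}. On $|T-T_*|<h$, the function $\Gamma$ is then within $4Ch^2$ of a continuous function of $(T,y)$. Since $h$ is arbitrarily small, $\Gamma$ is continuous in $(T,y)$. Continuous densities are unique, so the functions obtained from different $I$ and $U$ agree and define $\Gamma$ for all $0<t<T<T_0$ and $y\in D$.
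\end{proof}

We also record the identity
\begin{equation}\label{eq:CK}
 \Gamma(t,\cdot\,;T,y)=\TT_{t,t'}\,\Gamma(t',\cdot\,;T,y),\qquad t<t'<T.
\end{equation}
It holds for $\Gamma_s$ when $s>t'$, and passes to the limit by \eqref{eq:key}.

\subsection{Proof of Theorem \ref{th:main}, Parts b), c)}

Both parts follow from \eqref{eq:key} and the next lemma, which holds for every admissible $\Pc$ and every open $Q$.

\begin{lemma}\label{lem:weyl}
Let $u\ge0$ be a bounded Borel function on $\R^{1+d}$. Suppose that $S_hu-u=o(h)$ as $h\to0^+$, locally uniformly on $Q$. Then $u\in C_B^2(Q)$ and $\Pc u=0$ on $Q$.
\end{lemma}

\begin{proof}
Take concentric open balls $O_1\Subset O_2\Subset O_3\Subset O_4\subset Q$, and let $\Sigma=\overline{O_4}\setminus O_1$. We show that on $O_1$ the function $u$ is the potential of a measure on $\Sigma$. Choose a smooth $\psi$ which equals $0$ on $O_2$ and $\sup u$ outside $O_3$, and put
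\[
 w=(u-\psi)^+,\qquad g_h=\frac{w-S_hw}{h}.
\]
Then $w=u$ on $O_2$ and $w=0$ outside $O_3$. By the hypothesis and \eqref{eq:off},
\begin{equation}\label{eq:g0}
 g_h\to0\quad\text{uniformly outside }\Sigma.
\end{equation}
Moreover, there is a constant $C_0\ge0$ such that, for small $h$,
\begin{equation}\label{eq:g1}
 g_h\le C_0\quad\text{everywhere}.
\end{equation}
Indeed, $g_h\le0$ where $w=0$. The points where $w>0$ lie in $O_3$, and there
\[
 S_hw\ge S_hu-S_h\psi\ge u-\psi-C_0h=w-C_0h
\]
by the hypothesis and Theorem \ref{th:G}-iii).

Both $w$ and $g_h$ vanish at all times later than $O_3$. The semigroup property therefore gives
\[
 \int G(z;\zeta)g_h(\zeta)\,d\zeta=\frac1h\int_0^\infty(S_sw-S_{s+h}w)(z)\,ds=\frac1h\int_0^hS_sw(z)\,ds.
\]
Since $S_sw=w-sg_s$, we can use \eqref{eq:g0} on both sides and obtain
\begin{equation}\label{eq:pot}
 \lim_{h\to0^+}\int_\Sigma G(z;\zeta)g_h(\zeta)\,d\zeta=w(z),\qquad z\notin\Sigma.
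\end{equation}
Fix a point $z_*$ strictly earlier in time than all of $\Sigma$. Then $G(z_*;\cdot)\ge c_0>0$ on $\Sigma$. By \eqref{eq:g1} we have $|g_h|\le2C_0-g_h$, so
\[
 c_0\int_\Sigma|g_h|\,d\zeta\le\int_\Sigma G(z_*;\zeta)\big(2C_0-g_h(\zeta)\big)\,d\zeta.
\]
The right-hand side stays bounded by \eqref{eq:pot}. Hence, along a sequence $h\to0$, the measures $g_h\,d\zeta$ on the compact set $\Sigma$ converge weakly to a finite signed measure $\mu$. By \eqref{eq:pot},
\[
 u(z)=\int_\Sigma G(z;\zeta)\,\mu(d\zeta),\qquad z\in O_1.
\]
For $z$ in a compact subset of $O_1$ and $\zeta\in\Sigma$, the functions $G$, $\p_iG$ and $\p_{ij}G$ are bounded, by Theorem \ref{th:G}-ii) and \eqref{eq:off}. So is $YG$, because $\Pc G=0$. Differentiation under the integral sign concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} b)]
Take $t_1>t$. Let $u(T,y)=\chi(y)\Gamma(t,x;T,y)$ on $I\times D$, and $u=0$ elsewhere. By Part a), $u$ is bounded and Borel. With $s=T-h$, estimate \eqref{eq:key} reads
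\[
 u(T,y)=\int u(T-h,\xi)\,G(T-h,\xi;T,y)\,d\xi+O(h^2),
\]
locally uniformly on $Q$. By Theorem \ref{th:G}-iv), this is the hypothesis of Lemma \ref{lem:weyl} for $\Pc^*$ with time reversed. So $u$ is a $C_B^2$ solution of $\Lc^*u=0$ on $Q$. The coefficients of $\Pc^*$ belong to $C_B^{N-2,\alpha}$, and time reversal exchanges $C_B^{n,\alpha}$ with $C_{-B}^{n,\alpha}$. Thus $u\in C_B^{N,\alpha}(Q)$ by Proposition \ref{prop:reg}. The sets $Q$ exhaust $]t,T_0[\times D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} c)]
Let $\varphi\ge0$ be bounded and Borel, and let $u(t,x)=\TT_{t,t_2}\varphi(x)$. With $s=t$, estimate \eqref{eq:key} reads
\[
 \Gamma(t,x;t+h,\xi)=G(t,x;t+h,\xi)+O(h^2),\qquad x,\xi\in U,\quad t,t+h\in I.
\]
Since $\Pc1=0$, we have $S_h1=1$. Integrating over $\xi\in U$ and using \eqref{eq:off}, we find $p(t,x;t+h,\R^d\setminus U)=O(h^2)$, locally uniformly on $Q$. Therefore
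\[
 u(t,x)=\TT_{t,t+h}u(t+h,\cdot)(x)=\int_UG(t,x;t+h,\xi)\,u(t+h,\xi)\,d\xi+O(h^2),
\]
locally uniformly on $Q$. When $t+h$ is held fixed, the integral is continuous in $(t,x)$. As in Part a), it follows that $u$ is continuous on $Q$. Thus $u\one_Q$ is Borel and satisfies the hypothesis of Lemma \ref{lem:weyl}. By that lemma and Proposition \ref{prop:reg}, $u\in C_B^{N+2,\alpha}(Q)$ and $\Lc u=0$ on $Q$.

Taking $t_2=T$ and using linearity gives the assertion on $E_{t,x}[\varphi(X_T)]$. Taking $t_2<T$ and $\varphi=\Gamma(t_2,\cdot\,;T,y)$ gives, by \eqref{eq:CK}, the assertion on $\Gamma$.
\end{proof}

\appendix
\section{Auxiliary PDE results}\label{app:pde}

We prove Proposition \ref{prop:reg}, using only the Gaussian kernels $G_A$.

Give weight $2$ to $t$ and weight $2j+1$ to the coordinates in $\R^{p_j}$, and let $[\kappa]_B$ be the weight of the monomial $x^\kappa$. Put
\[
 D_0(\lambda)=\operatorname{diag}(\lambda I_{p_0},\lambda^3I_{p_1},\dots,\lambda^{2r+1}I_{p_r}),\qquad\lambda\cdot(t,x)=(\lambda^2t,D_0(\lambda)x),
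\]
and define the boxes $R_\lambda=\lambda\cdot[-1,1]^{1+d}$ and $R_\lambda(z)=z\circ R_\lambda$. Rescaling $R_\lambda$ to $R_1$ replaces $B$ by
\[
 B(\lambda)=\lambda^2D_0(\lambda)^{-1}BD_0(\lambda),\qquad\text{with blocks}\quad B(\lambda)_{jk}=\lambda^{2(k-j+1)}B_{jk}.
\]
This matrix is a polynomial in $\lambda$, and it satisfies Assumption \ref{ass:B} for every $\lambda\ge0$. If $\Cv_\lambda$ denotes the corresponding covariance, then $\Cv_\lambda(1)$ is continuous in $(\lambda,A)$, and positive definite by Kalman's rank condition. A change of variables gives $\Cv_\lambda(\tau)=D_0(\sqrt\tau)\,\Cv_{\lambda\sqrt\tau}(1)\,D_0(\sqrt\tau)$. This proves \eqref{eq:cov} for $\Cv_\lambda$, locally uniformly in $\lambda\ge0$ and $A$.

\begin{definition}
A function $f$ has an \emph{expansion of order $\nu\in\R$ at $z$} if there is a smooth function $\pi_z$ such that $|f-\pi_z|\le C\lambda^\nu$ on $R_\lambda(z)$ for all $0<\lambda\le\lambda_0$. We write $f\in\Tc^\nu(Q)$ if this holds at every $z\in Q$, with $C$, $\lambda_0$ and the local bounds on each derivative of $\pi_z$ uniform for $z$ in compact subsets of $Q$.
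\end{definition}

For $\nu>0$, the spaces $\Tc^\nu$ are clearly algebras of continuous functions which contain $C^\infty$ and decrease in $\nu$. So the next lemma proves Proposition \ref{prop:reg}-i). Its inclusion $\subseteq$ is the Taylor formula of \cite{PPP,PPi}.

\begin{lemma}\label{lem:taylor}
For $n\in\N_0$ and $\alpha\in\,]0,1]$ we have $C_B^{n,\alpha}(Q)=\Tc^{n+\alpha}(Q)$.
\end{lemma}

\begin{proof}
\emph{Step 1: paths.} For small $\lambda$, each point of $R_\lambda(z)$ can be reached from $z$ by a fixed number of arcs $e^{\delta Z}$ with $|\delta|\le C\lambda^{|Z|}$. To see this, translate and rescale the box to $R_1$. One arc of $Y$ adjusts the time. Next, follow $Y$ for time $-k$, add $v_k\in\R^{p_0}\times\{0\}$, and follow $Y$ for time $k$. The net effect is to add $e^{kB(\lambda)}v_k$ to $x$. The linear map
\[
 (v_0,\dots,v_r)\mapsto\sum_{k=0}^re^{kB(\lambda)}v_k
\]
is onto for $\lambda=0$. Indeed $B(0)^{r+1}=0$, so by Vandermonde's determinant the range contains all $B(0)^mv$ with $v\in\R^{p_0}\times\{0\}$, and these vectors span $\R^d$. The map thus has a uniformly bounded right inverse for small $\lambda$.

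\emph{Step 2: the inclusion $\subseteq$.} Step 1 gives it for $n=0$. By induction on $n$ and the mean value theorem, it follows that $C_B^{n,\alpha}\subseteq C_B^{0,\alpha}\subseteq C(Q)$. Let $W$ denote a product of fields, and $|W|$ the sum of their weights. By \eqref{eq:moll}, it suffices to find an expansion for smooth $f$ whose constants depend only on the local bounds of the functions $Wf$, $|W|\le n$, and on the H\"older constants in Definition \ref{def:spaces}. Set
\[
 \pi_z\big(z\circ(\tau,\xi)\big)=\sum_{2k+[\kappa]_B\le n}\frac{\tau^k\xi^\kappa}{k!\,\kappa!}\,Y^k\p_x^\kappa f(z).
\]
This is the part of weight at most $n$ of the ordinary Taylor series of $f(z\circ\cdot)$ at $0$. For $v\in\R^d$ we have $[\p_v,Y]=\p_{Bv}$. By Assumption \ref{ass:B}, the operators $Y^k\p_x^\kappa$ in the sum therefore span the same space as the products $W$ with $|W|\le n$. Thus the coefficients of $\pi_z$ are fixed linear combinations of the values $Wf(z)$, and $F=f-\pi_z$ satisfies $WF(z)=0$ for $|W|\le n$.

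Along a path from Step 1 we have $|WF|\le C\lambda^{n+\alpha-|W|}$, by downward induction on $|W|$. Indeed, if $|W|+|Z|\le n$, the increment of $WF$ over an arc of $Z$ is the integral of $ZWF$. Otherwise it is bounded directly, because $WF\in C_Z^{n+\alpha-|W|}$. The case $|W|=0$ is the required expansion.

\emph{Step 3: the inclusion $\supseteq$.} Let $f\in\Tc^\nu$ with $\nu>0$. If $\nu\le|Z|$, then clearly $f\in C_Z^\nu$. By induction on $n$, it remains to show that $Zf\in\Tc^{\nu-|Z|}$ when $\nu>|Z|$. In this case $Zf(z)$ exists and equals $Z\pi_z(z)$. Let $z'\in R_\lambda(z)$ and $|\delta|\le\lambda^{|Z|}$. By rescaling, $e^{\delta Z}z'\in R_{C\lambda}(z)\cap R_\lambda(z')$. Hence
\[
 q(\delta):=(\pi_{z'}-\pi_z)(e^{\delta Z}z')=O(\lambda^\nu).
\]
Each derivative of $q$ is bounded, so its Taylor polynomial of degree $\lceil\nu\rceil$ is also $O(\lambda^\nu)$ for $|\delta|\le\lambda^{|Z|}$. The equivalence of norms on polynomials of fixed degree gives
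\[
 Zf(z')-Z\pi_z(z')=q'(0)=O(\lambda^{\nu-|Z|}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pot}
Let $\Kc=\frac12\sum A_{ij}\p_{ij}+Y$, with $A$ constant and positive definite. Let $w\in C_B^2(\R^{1+d})$ have compact support, and let $\nu>1$ be a non-integer. If $\Kc w$ has an expansion of order $\nu-2$ at $z$, then $w$ has an expansion of order $\nu$ at $z$. For $z$ and $A$ in compact sets, uniform constants in the hypothesis give uniform constants in the conclusion.
\end{lemma}

\begin{proof}
By a left translation we may take $z=0$. Let $Vg=\int G_A(\cdot\,;\zeta)g(\zeta)\,d\zeta$, with $G_A=0$ for $t\ge T$. The identity $w=-V\Kc w$ is classical for smooth $w$, and extends to our $w$ by \eqref{eq:moll}. By hypothesis we can write, off the origin,
\[
 -\Kc w=g+\sum_\lambda g_\lambda,\qquad g\in C_0^\infty,\qquad|g_\lambda|\le C\lambda^{\nu-2}\one_{R_{4\lambda}\setminus R_{2\lambda}},
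\]
where $\lambda$ runs over the numbers $2^k$, $k\in\mathbb Z$, below a fixed bound. The function $Vg$ is smooth, as one sees by using $T-t$ and $y-e^{(T-t)B}x$ as integration variables.

The function $v_\lambda(\zeta)=Vg_\lambda(\lambda\cdot\zeta)$ is the potential, for the matrix $B(\lambda)$, of a function bounded by $C\lambda^\nu\one_{R_4\setminus R_2}$. So $|v_\lambda|\le C\lambda^\nu$ everywhere. By \eqref{eq:cov}, each derivative of the Gaussian kernel of $B(\lambda)$ is bounded on $R_1\times(R_4\setminus R_2)$, uniformly in $\lambda$: for a small time difference $\tau$ it is $O(\tau^{-m}e^{-1/(C\tau)})$ for some $m$. So each derivative of $v_\lambda$ is $O(\lambda^\nu)$ on $R_1$.

Let $n=\lfloor\nu\rfloor$, and let $q_\lambda$ be the part of weight at most $n$ of the Taylor series of $Vg_\lambda$ at $0$. The bounds on $v_\lambda$ give
\[
 \sup_{R_\varrho}|Vg_\lambda-q_\lambda|\le
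 \begin{cases}
 C\lambda^\nu(\varrho/\lambda)^{n+1}&\text{if }\varrho\le\lambda,\\
 C\lambda^\nu(\varrho/\lambda)^n&\text{if }\varrho>\lambda.
 \end{cases}
\]
The first case is the ordinary Taylor formula for $v_\lambda$; in the second, the two terms are bounded separately. The coefficients of $q_\lambda$ are $O(\lambda^{\nu-n})$, so $\sum q_\lambda$ converges to a polynomial. Since $n<\nu<n+1$, summing over $\lambda$ gives $|w-Vg-\sum q_\lambda|\le C\varrho^\nu$ on $R_\varrho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}-ii)]
We show that $u\in\Tc^{k+2+\alpha}(Q)$ for $k=-1,0,\dots,n$ in turn. Let $z$ range over a compact subset of $Q$. Apply Lemma \ref{lem:pot} with $A=(b_{ij}(z))$ and $w=\theta u$, where $\theta\in C_0^\infty(Q)$ equals $1$ near that subset. Near $z$ we have
\[
 -\Kc w=\frac12\sum\big(b_{ij}-b_{ij}(z)\big)\p_{ij}u+\sum b_i\p_iu+cu,
\]
and we need an expansion of order $k+\alpha$ of this function at $z$. For $k=-1$, boundedness is enough.

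For $k\ge0$ we already know that $u\in C_B^{k+1,\alpha}$, so the last two terms belong to $\Tc^{k+\alpha}$. If $k=0$, the first term is $O(\lambda^\alpha)$ on $R_\lambda(z)$. If $k\ge1$, let $\pi$ and $\pi'$ be expansions at $z$ of $b=b_{ij}-b_{ij}(z)$ and of $\p_{ij}u$, of orders $k+\alpha$ and $k-1+\alpha$. Since $b=O(\lambda)$ on $R_\lambda(z)$, we have there
\[
 b\,\p_{ij}u-\pi\pi'=b\,(\p_{ij}u-\pi')+(b-\pi)\pi'=O(\lambda^{k+\alpha}).
\]
All bounds are uniform in $z$. This completes the induction, and Lemma \ref{lem:taylor} concludes the proof.
\end{proof}

\section{The endpoint $\alpha=1$}\label{app:end}

We show that $\beta=1$ is not allowed in Parts b) and c) of Theorem \ref{th:main}. Take $d=p_0=1$, $B=0$, $D=\R$ and $T_0=3$. Let $W$ be a Brownian motion and $\gamma(t,\cdot)$ the centered normal density with variance $t$.

Put $\varrho=((t-1)^2+x^4)^{1/4}$. Say that $f$ has \emph{order $m$} if it is smooth off $(1,0)$ and $|\p_t^k\p_x^jf|\le C_{jk}\varrho^{m-2k-j}$ near that point, for all $j,k\ge0$. Orders add under products. A function of order $N+1$ belongs to $C_B^{N,1}$. Indeed, its derivatives of weight at most $N+1$ are bounded, and those of weight $N+2$ are $O(|t-1|^{-1/2})$, so those of weight $N$ are $\frac12$-H\"older in $t$.

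Let $H_\pm=x^{N+3}+\cdots$ be the polynomial in $(t-1,x)$, homogeneous of weight $N+3$, which solves $(\p_t\pm\frac12\p_{xx})H_\pm=0$. Let $\theta$ be a smooth cutoff equal to $1$ near $(1,0)$, with compact support in $\{|t-1|<\frac14\}$. For small $\eps>0$ set
\[
 v_\pm=\eps\,\theta H_\pm\log\varrho.
\]
Then $v_\pm$ has order $N+\frac52$. The function $(\p_t\pm\frac12\p_{xx})v_\pm$ has order $N+1$, because the logarithm cancels near $(1,0)$.

\smallskip\noindent\emph{Part c).} Let $\Phi=x+v_+$ and define $X$ by $\Phi(t,X_t)=W_t$. By the classical It\^o formula, $X$ is the diffusion with coefficients
\[
 a_{11}=(\p_x\Phi)^{-2},\qquad a_1=-\frac{(\p_t+\frac12\p_{xx})v_++\frac12(a_{11}-1)\p_{xx}v_+}{\p_x\Phi}.
\]
Both $a_{11}-1$ and $a_1$ have order $N+1$. However, near $x=0$,
\[
 \Gamma(1,x;2,1)=\gamma\big(1,\,1-x-\eps x^{N+3}\log|x|\big),
\]
and the derivative of order $N+2$ of this function is not Lipschitz. So $\Gamma(\cdot,\cdot;2,1)\notin C_B^{N+2,1}$.

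\smallskip\noindent\emph{Part b).} Let $N\ge2$. For $t>\frac12$ put $u=\gamma(t-\frac12,x)+\p_{xx}v_-$, which is positive. Set $a_1=0$ and
\[
 a_{11}=1+\frac{(2\p_t-\p_{xx})v_-}{u},
\]
with $a_{11}=1$ off $\supp\theta$. Then $a_{11}-1$ has order $N+1$. Since $a_{11}u=\gamma(t-\frac12,x)+2\p_tv_-$, the function $u$ is a classical solution of $\p_tu=\frac12\p_{xx}(a_{11}u)$. It agrees with the density $\Gamma(\frac12,0;\cdot,\cdot)$ of $dX=\sqrt{a_{11}}\,dW$ up to time $\frac34$. It then agrees with it at all later times, by uniqueness of bounded solutions of a uniformly parabolic Cauchy problem. Near $x=0$, the function $u(1,x)$ is a smooth function plus a non-zero multiple of $x^{N+1}\log|x|$. So $\Gamma(\frac12,0;\cdot,\cdot)\notin C_B^{N,1}$.

\smallskip
In both examples the coefficients belong to $C_B^{N,1}$ and are constant outside a compact set, and $a_{11}$ is close to $1$. The processes are strong Markov and Feller, so all the hypotheses of \cite[Theorem 1.5]{LPP} hold.

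\end{document}
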